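# A short proof that sets in $\mathbb Z^k$ with doubling $2^k+\delta$ are near convex progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Hintum, Spink and Tiba proved that a set $A\subset\mathbb Z^k$ with doubling close to $2^k$ is close to a convex progression, unless it is covered by few parallel hyperplanes. We give a short proof that uses no earlier stability theorem. It also gives the optimal dependence on the number of hyperplanes, and lowers the main constant from $k^{O(k)}$ to $e^{O(k)}$.

## 1. Introduction

For a finite nonempty set $A\subset\mathbb Z^k$, put
$$d(A)=|A+A|-2^k|A|.$$
The *thickness* of $A$ is the least number of parallel hyperplanes covering $A$. Let $\operatorname{co}(A)$ be the real convex hull of $A$, and let $\widehat{\operatorname{co}}(A)$ be its intersection with the affine lattice generated by $A$.

### Known results

Van Hintum, Spink and Tiba [9] proved that there are positive constants $\Delta_k,m_k,g_k$ and $c_k<(4k)^{5k}$ with the following property. If $d(A)\le\Delta_k|A|$ and $A$ has thickness at least $h\ge m_k$, then
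$$|\widehat{\operatorname{co}}(A)\setminus A|\le c_k\,d(A)+g_k\,h^{-1/\left(1+\frac12(k-1)\lfloor k/2\rfloor\right)}|A|. \tag{1}$$
This extends Freiman's $3|A|-4$ theorem [6] to all dimensions.

Their proof starts from the Green–Tao form of Freiman's theorem [7]. It then proves a qualitative and a quantitative statement by simultaneous induction on $k$. This involves ten successive modifications of $A$, a double recursion, polytope approximation and the upper bound theorem.

I know of no other proof of (1). Van Hintum and Keevash [8] extended linear stability to doubling below $2^k+1$ and to subsets of $\mathbb Z$, through a refinement of Freiman's theorem. Jing and Mudgal [11] used arithmetic regularity to prove a related density statement for doubling $4+\delta$ in $\mathbb Z$.

The continuous analogue of (1) is
$$\operatorname{vol}(\operatorname{co}(X)\setminus X)\le C_k\operatorname{vol}\left(\tfrac12(X+X)\setminus X\right)$$
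for $X\subset\mathbb R^k$ with doubling close to $2^k$. It was proved in [10] with $C_k=(4k)^{5k}$, taking the qualitative stability theorem of Christ [2] and Figalli–Jerison [5] as input. An example in [10] shows that $C_k\ge2^{k-1}/k$.

### What is new

**Theorem 1.** *For every $k\ge1$ there are $\Delta_k,m_k,g_k>0$ such that the following holds. If $A\subset\mathbb Z^k$ has $d(A)\le\Delta_k|A|$ and thickness at least $h\ge m_k$, then*
$$|\widehat{\operatorname{co}}(A)\setminus A|\le c_k\,d(A)+g_k\,\frac{|A|}{h},$$
*where $c_1=1$ and $c_k=3000\,k^2\,64^k$ for $k\ge2$.*

For $k\ge2$ we have $3000k^2<2^{9k}$, so $c_k<8^{5k}\le(4k)^{5k}$. Thus Theorem 1 contains (1). The order $|A|/h$ of the error term is optimal, because $A=\{1,\dots,h\}^k$ has thickness $h$ and $d(A)\le-|A|/h$. I have not tried to optimise $\Delta_k$.

The main contribution is the proof, which uses one idea twice. By Brunn–Minkowski, the overlap between a set of nearly minimal doubling and a shifted copy of it is almost midpoint log-concave in the shift. This gives recursions of the form $x_{n+1}\ge\sqrt{x_n}-\varepsilon$. The square root is a contraction near $1$, so the errors do not accumulate.

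Section 2 uses this idea to prove the continuous theorem from scratch, in $\mathbb R^k\times G$ with $G$ of odd order. Section 3 uses it to find $k$ almost-periods of $A+A$ that generate a lattice of odd index. Section 4 thickens $A$ by the parallelepiped they span, and Theorem 1 follows.

The outside inputs are the Brunn–Minkowski inequality and one application of the Green–Tao theorem that [9] also uses. The optional Section 5 removes that application, so Freiman's theorem can be avoided altogether.

### Borrowed ideas

Finding small copies of $X$ inside $X$, and treating a boundary layer one simplex at a time, are ideas from [10]. The dyadic iteration in Lemma 3 is familiar from approximately convex functions [14]. Adding a largest fibre to all other fibres is a device used in [7]. Lemma 6 is a variant of inequalities in [1, 3, 7], proved here by the usual level-set argument for the Prékopa–Leindler inequality. The pigeonhole argument in Section 5 is in the spirit of [4].

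Throughout, $tX$ denotes the dilate $\{tx:x\in X\}$.

## 2. The continuous theorem

Let $G$ be a finite abelian group of odd order. Let $\mu$ be the product of Lebesgue measure on $\mathbb R^k$ and the uniform probability measure on $G$. Halving is an automorphism of $\mathbb R^k\times G$ that multiplies $\mu$ by $2^{-k}$. For $U\subset\mathbb R^k$, write $\overline U=U\times G$.

The Brunn–Minkowski inequality extends to compact sets $X,Y\subset\mathbb R^k\times G$ of positive measure:
$$\mu(X+Y)^{1/k}\ge\mu(X)^{1/k}+\mu(Y)^{1/k}. \tag{2}$$
Indeed, let $a^k$ and $b^k$ be the largest volumes of fibres of $X$ and of $Y$ over $G$. Add the largest fibre of $Y$ to each nonempty fibre of $X$. The Euclidean inequality gives $\mu(X+Y)\ge(1+b/a)^k\mu(X)$, that is, $\frac a{a+b}\mu(X+Y)^{1/k}\ge\mu(X)^{1/k}$. Adding the symmetric inequality gives (2). In particular, $\mu(\frac12(X+Y))\ge\sqrt{\mu(X)\mu(Y)}$ for all compact $X,Y$.

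Call a nonempty compact set $X\subset\mathbb R^k\times G$ *spanning* if the differences of its $G$-coordinates generate $G$. Let $K=K(X)$ be the convex hull of its projection to $\mathbb R^k$, and put
$$D=\tfrac12(X+X)\supset X,\qquad \delta=\delta(X)=\mu(D\setminus X).$$

**Theorem 2.** *Let $X$ be spanning, with $\mu(X)>0$ and $K$ a polytope. If $\delta/\mu(X)$ is sufficiently small in terms of $k$ alone, then*
$$\operatorname{vol}K\le\mu(X)+140\,k\,8^k\delta .$$

The key lemma needs no smallness assumption.

**Lemma 3.** *Let $X$ be spanning and let $\lambda=2^{-j}$ with $j\ge1$. Then for every $u\in(1-\lambda)K\times G$,*
$$\mu\big((u+\lambda X)\setminus X\big)\le36k\delta .$$

*Proof.* Put $\phi_p(x)=\frac12(p+x)$, $W_p=X\cap\phi_p(X)$ and $f(p)=\mu(W_p)$. The function $f$ is continuous and has compact support. We first show that
$$f(p)\ge2^{-k}\mu(X)-18k\delta\qquad\text{for all }p\in\overline K. \tag{3}$$

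Since $\frac12(W_p+W_{p'})\subset D\cap\phi_{(p+p')/2}(D)$, inequality (2) gives
$$f\left(\tfrac{p+p'}2\right)\ge\sqrt{f(p)f(p')}-2\delta. \tag{4}$$
For $0\le i\le k+1$, let
$$t_i=2^{-k}\mu(X)-(8i+1)\delta,\qquad Z_i=\{p:f(p)\ge t_i\}.$$
We may assume $t_{k+1}>\delta$, since otherwise (3) is trivial. The sets $Z_i$ are then compact and increasing. We have $X\subset Z_0$, because $\phi_p(X)\subset D$ for $p\in X$. Also $t_it_{i+1}=t_{i+1}^2+8\delta t_{i+1}\ge(t_{i+1}+2\delta)^2$, so (4) gives
$$\tfrac12(Z_i+Z_{i+1})\subset Z_{i+1}\qquad(0\le i\le k). \tag{5}$$
We use (5) three times to show that $\overline K\subset Z_{k+1}$, which implies (3).

First, let $P_i$ be the projection of $Z_i$ to $\mathbb R^k$, and let $x,y\in P_i$. The set of $t\in[0,1]$ with $(1-t)x+ty\in P_{i+1}$ is closed and contains $0$ and $1$. By (5) it is preserved by $t\mapsto t/2$ and $t\mapsto(1+t)/2$, so it is all of $[0,1]$. Carathéodory's theorem now gives $K\subset P_k$.

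Second, let $B$ be the projection of $Z_{k+1}$ to $G$. For each $G$-coordinate $a$ of a point of $X$, (5) gives $a+B\subset2B$. These two sets have the same size, so they are equal. Hence $B$ is invariant under all differences $a-a'$, and so $B=G$.

Third, given $(x,g)\in\overline K$, choose $z\in Z_k$ with real coordinate $x$ and $p\in Z_{k+1}$ with $G$-coordinate $g$. By (5), all the points $z+2^{-n}(p-z)$ lie in $Z_{k+1}$. Along those $n$ with $2^n\equiv1\pmod{|G|}$, they converge to $(x,g)$. This proves (3).

By (3), for $p\in\overline K$ and any compact set $Y$,
$$\mu(\phi_p(Y)\setminus X)\le2^{-k}\mu(Y\setminus X)+18k\delta .$$
If $u=((1-\lambda)y,g)$ with $y\in K$, then the map $x\mapsto u+\lambda x$ is $\phi_{(y,2g)}\circ\phi_{(y,0)}^{\,j-1}$. Summing a geometric series finishes the proof. $\square$

For measurable $U\subset K$, let $w(U)=\mu(\overline U\setminus X)$ be the measure missing from $X$ above $U$. The next lemma says that in a simplex this measure cannot concentrate.

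**Lemma 4.** *Let $X$ be spanning, and suppose that $T=K(X)$ is a $k$-dimensional simplex. Let $p\in T$ and $U_t=p+t(T-p)$. Then for $0<t\le1$,*
$$w(U_t)\le\tfrac87\,t^kw(T)+39k\,2^k\delta .$$

*Proof.* Let $\beta(r)=w(U_r)/\operatorname{vol}U_r$. Choose $s=2^{-j}$ with $j\ge1$ and $s\le t\le2s$, and put $\eta=\delta/\operatorname{vol}U_s$.

The map $x\mapsto((1-s)p,0)+sx$ takes $\overline T$ onto $\overline{U_s}$. So Lemma 3 gives $w(U_s)\le s^kw(T)+36k\delta$, that is, $\beta(s)\le\beta(1)+36k\eta$. The same bound holds for $\beta(2s)$.

For $r,r'\in[s,2s]$, apply (2) to $X\cap\overline{U_r}$ and $X\cap\overline{U_{r'}}$. It shows that $D$ has density at least $1-\max(\beta(r),\beta(r'))$ in $\overline{U_{(r+r')/2}}$. Hence
$$\beta\left(\tfrac{r+r'}2\right)\le\max(\beta(r),\beta(r'))+\eta .$$
Bisecting $[s,2s]$ a total of $k+2$ times, we find $r\in[t,2s]$ with $r\le(1+2^{-k-2})t$ and $\beta(r)\le\beta(1)+39k\eta$. Therefore
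$$w(U_t)\le w(U_r)\le r^kw(T)+39k\,2^k\delta.$$
Finally, $r^k\le e^{1/8}t^k\le\frac87t^k$. $\square$

*Proof of Theorem 2.* Fix $\lambda=2^{-k-2}$, so that $k\lambda\le\frac18$.

*The interior.* We have $\int\mu(X\cap(z-X))\,d\mu(z)=\mu(X)^2$. The integrand vanishes outside $X+X$, which has measure at most $2^{k+1}\mu(X)$. So it is at least $2^{-k-1}\mu(X)$ for some $z$. Translate $X$ by $-z/2$. Then the symmetric set $Y=X\cap(-X)$ has measure at least $2^{-k-1}\mu(X)$, and $0\in K$.

Let $u\in(1-\lambda)K\times G$. Since $\delta/\mu(X)$ is small, $36k\delta<\frac12\mu(\lambda Y)$. By Lemma 3, more than half of $u+\lambda Y$ lies in $X$. This set is symmetric about $u$, so $u$ is the midpoint of two points of $X$. Thus
$$(1-\lambda)K\times G\subset D,\qquad\text{and so}\qquad w\big((1-\lambda)K\big)\le\delta. \tag{6}$$

*The boundary layer.* By (6) we may add $\{0\}\times G$ to $X$ without changing $K$, $D$ or $\mu(X)$. Triangulate $K$ into simplices $T$, each spanned by $0$ and $k$ vertices of $K$. Each set $X_T=X\cap\overline T$ is spanning and has $K(X_T)=T$. Also $\sum_T\delta(X_T)\le\delta$, because $\frac12(X_T+X_T)\subset D\cap\overline T$.

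Fix $T$ and let $R=T\setminus(1-\lambda)T$. We claim that
$$w(R)\le\tfrac57\,w(T)+39k\,8^k\,\delta(X_T). \tag{7}$$
After a linear change of coordinates, $T=\{x:x_i\ge0,\ s(x)\le1\}$, where $s(x)=\sum_i x_i$. A translate $T+u$ can meet $R$ only if $u$ lies in
$$\Omega=\{u\in T-T:\ s(u)>-\lambda\}.$$
This set lies in the $\ell^1$ ball of radius $2$, so $\operatorname{vol}\Omega\le4^k\operatorname{vol}T$. The intersection
$$T\cap(T+u)=\{x:\ x_i\ge\max(0,u_i),\ s(x)\le1+\min(0,s(u))\}$$
is empty, a point, or a set $U_t$ as in Lemma 4. By Fubini's theorem, and Lemma 4 applied to $X_T$,
$$w(R)\le\int_\Omega\frac{w(T\cap(T+u))}{\operatorname{vol}T}\,du\le\frac87\,w(T)\int_\Omega\frac{\operatorname{vol}(T\cap(T+u))}{(\operatorname{vol}T)^2}\,du+39k\,8^k\delta(X_T).$$
The last integral is the probability that $s(x)-s(y)>-\lambda$ for independent uniform points $x,y\in T$. The variable $s(x)$ has density $kt^{k-1}\le k$ on $[0,1]$, so this probability is at most $\frac12+k\lambda\le\frac58$. This proves (7).

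Summing (7) over $T$ and adding (6) gives $w(K)\le\frac57w(K)+40k\,8^k\delta$. Hence $\operatorname{vol}K-\mu(X)=w(K)\le140k\,8^k\delta$. $\square$

*Remark.* Take $G$ trivial. Applying Theorem 2 to $X\cap P$, for polytopes $P$ with vertices in $X$ that exhaust $\operatorname{co}(X)$, extends it to all compact $X\subset\mathbb R^k$ of positive measure. With the example in [10], this shows that the best constant $C_k$ for compact sets is $e^{\Theta(k)}$.

## 3. Almost-periods

We make the following standing assumptions.

> The set $A\subset\mathbb Z^k$ is finite, and $A-A$ generates $\mathbb Z^k$. In each of $k$ linearly independent directions, $S=A+A$ is covered by at most $L$ lines. We put
> $$E=d(A)+2^{k+1}L.$$

**Proposition 5.** *If $E\le2^{-2k-6}|A|$, then there are $v_1,\dots,v_k\in\mathbb Z^k$ that generate a subgroup of odd index and satisfy*
$$|(S+v_i)\setminus S|\le41\cdot8^kE\qquad(1\le i\le k).$$

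We first need a discrete Brunn–Minkowski inequality. Use the $k$ given directions as axes. For $I\subset\{1,\dots,k\}$, let $\pi_I$ be the projection that keeps the coordinates in $I$. For finite $Z\subset\mathbb R^k$, put $N(Z)=\sum_I|\pi_I(Z)|$.

**Lemma 6.** *For finite $X,Y\subset\mathbb R^k$, we have $N(X+Y)\ge2^k\sqrt{|X||Y|}$.*

*Proof.* Assume that $X,Y$ are nonempty and induct on $k$, the case $k=0$ being trivial. Let $X_r,Y_r,Z_r\subset\mathbb R^{k-1}$ be the slices of $X$, $Y$ and $Z=X+Y$ with last coordinate $r$. Put $a=\max_r|X_r|$, $b=\max_r|Y_r|$ and $m=2^{k-1}\sqrt{ab}$.

By induction, $N(Z_{r+s})\ge2^{k-1}\sqrt{|X_r||Y_s|}$. So $\max_rN(Z_r)\ge m$, and for $0<t<1$,
$$\{r:N(Z_r)>tm\}\supset\{r:|X_r|>ta\}+\{s:|Y_s|>tb\}.$$
Nonempty finite sets of reals satisfy $|P+Q|\ge|P|+|Q|-1$. Applying this and integrating over $t$ gives $\sum_rN(Z_r)\ge m\,(|X|/a+|Y|/b-1)$. Separating the sets $I$ according to whether $k\in I$, we obtain
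$$N(Z)\ge\sum_rN(Z_r)+\max_rN(Z_r)\ge m\left(\frac{|X|}a+\frac{|Y|}b\right)\ge2^k\sqrt{|X||Y|}.\qquad\square$$

Every proper projection $\pi_I(S)$ has at most $L$ points. Hence
$$|X+Y|\ge2^k\sqrt{|X||Y|}-2^kL\qquad\text{for }X,Y\subset A. \tag{8}$$
Taking $X=Y=A$ shows that $E\ge2^kL>0$.

A *class mod $q$* is a coset of $q\mathbb Z^k$ in $\mathbb Z^k$. Put
$$\varepsilon=2^{k+2}E/|A|,\qquad M=\tfrac12S\cap\mathbb Z^k\supset A.$$

**Lemma 7.** *Let $q\ge2$ be an integer with $8qE\le|A|$. Then $A-A$ meets every class mod $q$. In the case $q=2$, moreover, every class contains at least $(1-\varepsilon)2^{-k}|A|$ points of $A$, and $|M\setminus A|\le\varepsilon|A|$.*

*Proof.* Let $A_z$ and $S_z$ be the parts of $A$ and $S$ in the class $z$. Put $a(z)=|A_z|$ and $R=\{z:a(z)>0\}$. Translate $A$ so that $a(0)$ is maximal. Since $S_z\supset A_0+A_z$, Lemma 6 gives
$$N(S_z)\ge2^k\sqrt{a(0)a(z)}. \tag{9}$$
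So the excess $\xi(z)=N(S_z)-2^ka(z)$ is nonnegative. The lattice points on a line form an arithmetic progression, so they meet at most $q$ classes. Therefore
$$\sum_z\xi(z)\le d(A)+2^kqL\le(q-1)E .$$

We claim that
$$a(y)-a(x+y)\le2\,\xi(x+y)\qquad\text{for all }x\in R\text{ and all }y. \tag{10}$$
Put $z=x+y$. We may assume $a(z)=t^2a(y)$ with $0\le t<1$. By (9), $N(S_z)\ge2^kt\,a(y)$. Also $N(S_z)\ge|A_x+A_y|\ge a(y)$. Averaging these two bounds with weights $t$ and $1-t$ gives
$$\xi(z)\ge(1-t)a(y)\ge\tfrac12(1-t^2)a(y),$$
which is (10).

Now let
$$\sigma(x)=\sum_y\max\big(0,\,a(y)-a(x+y)\big)=\tfrac12\sum_y|a(y)-a(x+y)|.$$
This function is even and subadditive, and it equals $|A|$ outside $R-R$. By (10), $\sigma\le2(q-1)E$ on $R$, so $\sigma\le4(q-1)E$ on $R-R$. Hence $\sigma<|A|$ on $(R-R)+(R-R)$. It follows that $R-R$ is closed under addition, so it is a subgroup. Since $A-A$ generates $\mathbb Z^k$, this subgroup contains every class.

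For $q=2$ we now have $\sigma\le4E$ everywhere, so any two values of $a$ differ by at most $4E$. Thus $a(z)\ge2^{-k}|A|-4E=(1-\varepsilon)2^{-k}|A|$ for all $z$. Also
$$|M|=|S_0|\le2^ka(0)+E\le|A|+4(2^k-1)E+E\le(1+\varepsilon)|A|.\qquad\square$$

For $v\in\mathbb Z^k$, let $\rho(v)=|A\cap(A+v)|/|A|$. Repeatedly halving any difference of $A$ pushes $\rho$ close to $1$.

**Lemma 8.** *Suppose that $\theta=2^{2k+5}E/|A|$ is at most $\frac12$. If $v\in\mathbb Z^k$, $n\ge1$ and $2^nv\in A-A$, then*
$$\sqrt{\rho(v)}\ge(1-\theta)\,2^{-k/2^n}.$$

*Proof.* Lemma 7 applies with $q=2$. We first show that
$$\rho(v)\ge\max\left(2^{-k},\sqrt{\rho(2v)}\right)-4\varepsilon\qquad\text{whenever }\rho(2v)>0. \tag{11}$$
Let $Y$ be the largest part of $A\cap(A+2v)$ lying in one class mod $2$, and let $X$ be the part of $A$ in that class. Then
$$|Y|\ge2^{-k}\rho(2v)|A|>0,\qquad|X|\ge(1-\varepsilon)2^{-k}|A|.$$
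By (8) and the trivial bound $|X+Y|\ge|X|$, the set $Z=\frac12(X+Y)\subset\mathbb Z^k$ satisfies
$$|Z|\ge\left(\max\left(2^{-k},\sqrt{\rho(2v)}\right)-2\varepsilon\right)|A|.$$
Both $Z$ and $Z-v=\frac12(X+(Y-2v))$ lie in $M$. So all but at most $2\varepsilon|A|$ points of $Z$ lie in $A\cap(A+v)$. This proves (11).

Now induct on $n$. Put $b=2^{-k/2^{n-1}}\ge2^{-k}$. We have $\rho(2v)>0$, and the maximum in (11) is at least $(1-\theta)b$. For $n=1$ this holds because $2v\in A-A$ and $b=2^{-k}$. For $n>1$ it is the induction hypothesis applied to $2v$. Since $4\varepsilon=2^{-k-1}\theta\le\theta(1-\theta)b$, inequality (11) gives $\rho(v)\ge(1-\theta)^2b$. $\square$

*Proof of Proposition 5.* Let $n$ be the largest integer with $2^{n+4}E\le|A|$. Then $n\ge1$ and $2^{-n}|A|<32E$.

Let $e_1,\dots,e_k$ be the standard basis of $\mathbb Z^k$. By Lemma 7 with $q=2^{n+1}$, the set $A-A$ contains a vector congruent to $2^ne_i$ mod $2^{n+1}$. Write it as $2^nv_i$. Then $v_i\equiv e_i\pmod2$, so $\det(v_1,\dots,v_k)$ is odd.

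By Lemma 8, $\sqrt{\rho(v_i)}\ge1-\theta-k2^{-n}$. The set $S\cap(S+v_i)$ contains $A+(A\cap(A+v_i))$. So (8) gives
$$\begin{aligned}|(S+v_i)\setminus S|&\le|S|-2^k\sqrt{\rho(v_i)}\,|A|+2^kL\\&\le E+2^k(\theta+k2^{-n})|A|\\&\le(1+32\cdot8^k+32k\,2^k)E\le41\cdot8^kE.\qquad\square\end{aligned}$$

## 4. Proof of Theorem 1

**Proposition 9.** *Under the standing assumptions of Section 3, suppose that $E/|A|$ is sufficiently small in terms of $k$. Then both $|\operatorname{co}(A)\cap\mathbb Z^k|$ and $\operatorname{vol}\operatorname{co}(A)$ are at most $|A|+3000\,k^2\,64^kE$.*

*Proof.* Take $v_1,\dots,v_k$ from Proposition 5, and let $\Lambda$ be the lattice they generate. Put
$$G=\mathbb Z^k/\Lambda,\qquad Q=\sum_i[0,1]v_i,\qquad V=\sum_i\{0,v_i\}.$$
The group $G$ has odd order. The function $v\mapsto|(S+v)\setminus S|$ is subadditive, so summing over $v\in V$ gives
$$|S+V|\le|S|+k2^{k-1}\cdot41\cdot8^kE.$$

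For finite $B\subset\mathbb Z^k$, define
$$B^*=\bigcup_{b\in B}(b+Q)\times\{b+\Lambda\}\subset\mathbb R^k\times G.$$
These cells have disjoint interiors, and each has measure $\operatorname{vol}Q/|G|=1$. So $\mu(B^*)=|B|$.

Since $Q+Q=V+Q$ and $V\subset\Lambda$, we have $A^*+A^*=(S+V)^*$. Hence
$$\delta(A^*)=2^{-k}|S+V|-|A|\le21k\,8^kE.$$
The set $A^*$ is spanning, and $K(A^*)=\operatorname{co}(A)+Q$ is a polytope. Theorem 2 gives
$$\operatorname{vol}(\operatorname{co}(A)+Q)\le|A|+2940\,k^2\,64^kE.$$
The left side is at least $\operatorname{vol}\operatorname{co}(A)$. It is also at least $|\operatorname{co}(A)\cap\mathbb Z^k|$, because $(\operatorname{co}(A)\cap\mathbb Z^k)^*\subset(\operatorname{co}(A)+Q)\times G$. $\square$

*Proof of Theorem 1.* Take $\Delta_k\le1$ small and $m_k\ge3$ large. The set $A$ lies in no hyperplane, so the affine lattice it generates has rank $k$. After an affine change of coordinates, this lattice is $\mathbb Z^k$. Then $A-A$ generates $\mathbb Z^k$ and $\widehat{\operatorname{co}}(A)=\operatorname{co}(A)\cap\mathbb Z^k$.

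We claim that the standing assumptions hold with
$$L=O_k(|A|/h). \tag{12}$$
We use the following case of the main theorem of Green and Tao [7].

> There is $b=b(k)$ such that every finite $A\subset\mathbb Z^k$ with $d(A)\le|A|$ is covered by $b$ translates of a progression $P=\{\sum_{i=1}^kx_iu_i:\ x_i\in\mathbb Z,\ 0\le x_i<n_i\}$ with $n_1\cdots n_k\le|A|$.

If $h>b$, then $P$ lies in no hyperplane, so the $u_i$ are linearly independent. The set $A$ is covered by $bn_i$ parallel hyperplanes, so $n_i\ge h/b$. The set $S$ is covered by $b^2$ translates of $P+P$, and hence by at most $2^kb^2|A|/n_i\le2^kb^3|A|/h$ lines parallel to $u_i$. This proves (12).

Thus $E=d(A)+O_k(|A|/h)$. For $\Delta_k$ small and $m_k$ large, Proposition 9 applies and gives
$$|\widehat{\operatorname{co}}(A)\setminus A|\le3000\,k^2\,64^k\,d(A)+O_k(|A|/h). \tag{13}$$
This is Theorem 1 for $k\ge2$.

For $k=1$ it remains to improve the constant. We reduce modulo the diameter, as in [12]. Suppose $\min A=0$ and $\max A=\ell$. By (13) we may assume $\ell+1\le\frac32|A|$. Then $A$ occupies $|A|-1>\ell/2$ classes mod $\ell$, so $S$ meets all $\ell$ classes. Each $a\in A\setminus\{0,\ell\}$ gives two points $a,a+\ell$ of $S$ in its class, and the zero class contains $0,\ell,2\ell$. Therefore $|S|\ge\ell+|A|$, and
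$$|\widehat{\operatorname{co}}(A)\setminus A|=\ell+1-|A|\le d(A)+1\le d(A)+|A|/h.\qquad\square$$

## 5. Avoiding Freiman's theorem

The proof is already complete. Here is a second proof of (12), which replaces the Green–Tao theorem by two classical facts.

- **Plünnecke–Ruzsa inequality** [15, Chapter 6]. If $|A+A|\le\kappa|A|$, then every set $\pm A\pm\dots\pm A$ with $r$ terms has at most $\kappa^r|A|$ elements.
- **Mahler's transference theorem** [13]. Let $B\subset\mathbb R^k$ be an origin-symmetric convex body with $\max_{x\in B}\langle y,x\rangle\ge W>0$ for every nonzero $y\in\mathbb Z^k$. Then $\frac{(k!)^2}{W}B$ contains $k$ linearly independent vectors of $\mathbb Z^k$.

We also use a simple observation. If a finite set $F$ contains $v,2v,\dots,\ell v$ with $v\ne0$, then $S$ is covered by at most $|S+F|/\ell$ lines parallel to $v$. Indeed, each such line that meets $S$ contains at least $\ell$ points of $S+F$.

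*Step 1: a weak bound.* Put $\kappa=2^k+1$ and fix a positive integer $\ell$. By Plünnecke–Ruzsa, the map
$$(a,a_1,\dots,a_\ell)\mapsto(a_1+a,\ a_2+2a,\ \dots,\ a_\ell+\ell a)$$
takes at most $C|A|^\ell$ values on $A^{\ell+1}$, where $C=C(k,\ell)$. So some fibre has at least $|A|/C$ elements. An element of this fibre is determined by its first entry, so the first entries form a set $A'\subset A$ with $|A'|\ge|A|/C$. For $a,a'\in A'$ and $1\le j\le\ell$, we have $j(a-a')\in A-A$.

Suppose that $A'$ lies in a hyperplane. The set $A$ meets at least $h$ translates of that hyperplane, so $\kappa|A|\ge|A+A'|\ge h|A'|$. This is impossible when $h>\kappa C$. For such $h$, the set $A'-A'$ therefore contains $k$ linearly independent vectors. The observation with $F=A-A$ lets us take $L\le\kappa^4|A|/\ell$.

Choose $\ell$ large in terms of $k$, and then $m_k>\kappa C$. Proposition 9 now applies, and shows that $K=\operatorname{co}(A)$ has volume at most $2|A|$.

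*Step 2: the sharp bound.* Every nonzero integer linear form takes at least $h$ values on $A$. So Mahler's theorem applies to $B=K-K$ with $W=h-1$. It gives $k$ linearly independent lattice vectors $v$ with
$$v,2v,\dots,\ell'v\in F:=B\cap\mathbb Z^k,\qquad\ell'=\lfloor(h-1)/(k!)^2\rfloor.$$

The set $S+F$ lies in the lattice polytope $P=3K-K$. Since $-K$ lies in a translate of $kK$, we have $\operatorname{vol}P\le(k+3)^k\operatorname{vol}K$. Triangulate $P$ using all its lattice points as vertices. Each simplex has volume at least $1/k!$, so
$$|S+F|\le|P\cap\mathbb Z^k|\le(k+1)!\operatorname{vol}P=O_k(|A|).$$
The observation now gives (12). $\square$
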